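\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A gap theorem for embedded self-shrinkers]{A gap theorem for embedded self-shrinkers beyond the Choi--Wang bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a properly embedded self-shrinker in $\R^{n+1}$ with $|A|^2\le 9/5$ is a hyperplane, a round sphere or a generalized cylinder, in every dimension. The previous range, $|A|^2<3/2$, is all that the Choi--Wang type eigenvalue bound can give. We strengthen that bound by a curvature term whose coefficient does not depend on the dimension. The conjectured constant $2$ is not reached.
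\end{abstract}
\maketitle

\section{Introduction}

A hypersurface $X:\Sigma^n\to\R^{n+1}$ is a \emph{self-shrinker} if
\begin{equation}\label{shrinker}
\vec H=-X^\perp .
\end{equation}
Such hypersurfaces move by homotheties under the mean curvature flow and model its singularities \cite{Hu,CM}. Let $S=|A|^2$ be the squared norm of the second fundamental form. The standard examples are $S^k(\sqrt k)\times\R^{n-k}$, $0\le k\le n$. They have $S=0$ if $k=0$ and $S=1$ otherwise.

The first gap theorem is due to Le and Sesum \cite{LS} and Cao and Li \cite{CL}: a complete self-shrinker with polynomial volume growth and $S\le1$ is standard. Most results above the value $1$ also restrict $S$ from below. Under the condition $1\le S\le1+\delta$, rigidity was proved with $\delta=0.022$ by Ding and Xin \cite{DX14}, with $\delta=1/21$ by Xu and Xu \cite{XX}, and with $\delta=1/18$ by Lei, Xu and Xu \cite{LXX}. For constant $S$, see \cite{CW,CWY} and the recent paper \cite{CLW}.

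Zhao \cite{Z} dropped the lower bound for closed self-shrinkers of any codimension, under the condition $S\le1+\frac1{10\pi(n+2)}$. F.~Li and Zhao \cite{LZ} then proved that a properly embedded self-shrinking hypersurface with $S<3/2$ is standard, and included the endpoint when $n=2$. Their constant is $1+\frac12$, where $\frac12$ is the lower bound for the first positive eigenvalue of the drift Laplacian
\[
\cL=\Delta-\ip X{\nabla\,\cdot\,}.
\]
This bound is due to Ding and Xin \cite{DX13} and Brendle and Tsiamis \cite{BT}. It is the Gaussian form of the Choi--Wang estimate \cite{ChW}. The Gaussian form of Yau's conjecture says that this eigenvalue is $1$, and it would give the range $S<2$ \cite{LZ}. This leads to the following question.

\begin{problem}
Is every properly embedded self-shrinker with $S<2$ standard?
\end{problem}

Our main theorem settles a larger part of this range.

\begin{thm}\label{main}
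Let $\Sigma^n\subset\R^{n+1}$ be a connected, properly embedded self-shrinker without boundary. If
\[
S\le\frac95\quad\text{on }\Sigma,
\]
then, up to a rotation, $\Sigma=S^k(\sqrt k)\times\R^{n-k}$ for some $0\le k\le n$. In particular, if $\Sigma$ is closed, then $\Sigma=S^n(\sqrt n)$.
\end{thm}

\begin{rem}
No lower bound on $S$ and no compactness is assumed. Embeddedness cannot be omitted, because there are non-round Abresch--Langer curves $\Gamma$ for which $\Gamma\times\R^{n-1}$ has $\sup S$ arbitrarily close to $1$; see \cite{Z,LZ}.
\end{rem}

Theorem \ref{main} follows from a spectral estimate that applies to every properly embedded self-shrinker of bounded curvature. Let $d\mu=e^{-|X|^2/2}d\mathcal H^n$.

\begin{thm}\label{spectral}
Let $\Sigma^n\subset\R^{n+1}$ be a connected, properly embedded self-shrinker without boundary. Suppose that $S\le K^2$, where $K^2\ge9/5$. Then the operator
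\[
-\cL-\frac12-\frac3{10}\frac S{K^2}
\]
on $L^2(\mu)$ has exactly one nonpositive eigenvalue, counted with multiplicity. In particular, the first positive eigenvalue of $-\cL$ is larger than $\frac12+\frac3{10}K^{-2}\inf_\Sigma S$.
\end{thm}

\begin{rem}
The Problem remains open for $9/5<\sup S<2$. The coordinate functions satisfy $\cL X=-X$, and our argument does not distinguish them from other functions. To reach $2$ one would have to do so.
\end{rem}

We build on an idea of R.~Chen \cite{Ch}, who proved Yau's conjecture for closed embedded minimal hypersurfaces of spheres with \emph{constant} $S$. He takes an eigenfunction $f$ as the density of a single-layer potential and applies Reilly's formula \cite{Re} on both sides of the hypersurface. He then bounds the Hessian of the potential from below, by differentiating the jump of its gradient and integrating over a normal collar. We use these steps, but none of his results.

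Two changes remove the constancy of $S$. First, we solve for the potential with the ambient drift Laplacian shifted by $\frac12$. Reilly's formula then contains a positive zeroth order term, which takes the place of the heat kernel and spherical harmonic estimates of \cite{Ch}. The whole argument reduces to one pointwise inequality on $\Sigma$. Second, since this inequality is pointwise, it applies to solutions of $\cL f+qf=0$ with variable $q$. We can therefore deform $q$ and show that no eigenvalue crosses zero, as in Hilbert's proof of Minkowski's inequality.

Section \ref{prelim} constructs the collar, also for noncompact $\Sigma$. Theorem \ref{spectral} is proved in Section \ref{sec3} and Theorem \ref{main} in Section \ref{sec4}.

\section{Preliminaries}\label{prelim}

In Sections \ref{prelim} and \ref{sec3}, $\Sigma$ and $K>0$ are as in Theorem \ref{spectral}, and we put $w=1/K$. The hypersurface divides $\R^{n+1}$ into two domains $\Omega_\pm$. Let $N$ be the unit normal pointing into $\Omega_+$. Let $A=dN$ be the shape operator, with eigenvalues $\kappa_i$ and orthonormal eigenvectors $e_i$, and let $H=\sum\kappa_i$. Equation \eqref{shrinker} reads $H=\ip XN$. Together with the Codazzi equation it gives the standard identities
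\begin{equation}\label{basic}
\nabla H=AX^\top,\qquad \cL H=(1-S)H,\qquad \cL N=-SN,\qquad \cL|X|^2=2n-2|X|^2 .
\end{equation}

We write $D$ for the Euclidean derivative and $d\gamma=e^{-|y|^2/2}dy$. The operator $\bar\cL=\Delta_{\R^{n+1}}-\ip y{D\,\cdot\,}$ is self-adjoint on $L^2(\gamma)$, and the spectrum of $-\bar\cL$ is $\{0,1,2,\dots\}$. If $v$ is smooth up to $\Sigma$ on one side, then \eqref{shrinker} gives
\begin{equation}\label{restrict}
\bar\cL v=\cL(v|_\Sigma)+D^2v(N,N)\quad\text{on }\Sigma .
\end{equation}

A properly immersed self-shrinker has Euclidean volume growth \cite{DX13}, so all powers of $|X|$ are $\mu$-integrable. Let $H^1(\mu)$ be the space of functions $\phi$ with $\phi,\nabla\phi\in L^2(\mu)$. Compactly supported functions are dense in it. Multiplying the last identity in \eqref{basic} by $\phi^2$ and integrating by parts gives $\int|X|^2\phi^2d\mu\le C\|\phi\|^2_{H^1(\mu)}$. Hence $H^1(\mu)$ embeds compactly in $L^2(\mu)$, and $-\cL-q$ has discrete spectrum for every bounded $q$.

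The next lemma says that the tubular neighborhood of $\Sigma$ is limited only by focal points. For compact minimal boundaries in manifolds of positive Ricci curvature this is due to Howard \cite{Ho}.

\begin{lem}\label{collar}
The map $E(x,t)=x+tN(x)$ is a diffeomorphism from $\Sigma\times(-w,w)$ onto an open subset of $\R^{n+1}$.
\end{lem}

\begin{proof}
Since $|\kappa_i|\le K$, the map $E$ is a local diffeomorphism. Suppose that it is not injective. Let $\mathcal P$ be the set of pairs of distinct points $(x_1,t_1),(x_2,t_2)$ with a common image $y$. By local injectivity, $\mathcal P$ is closed in $(\Sigma\times(-w,w))^2$. There is $w'<w$ such that, for all small $\varepsilon>0$, the infimum of
\[
\max(|t_1|,|t_2|)+\varepsilon|y|^2
\]
over $\mathcal P$ is at most $w'$. Since $\Sigma$ is proper, the infimum is attained. Fix a minimizing pair. It has $\varepsilon|y|^2\le w$, and $t_1,t_2$ are not both zero because $\Sigma$ is embedded.

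The two local inverses of $E$ define signed distance functions $d_1,d_2$ near $y$. Choose their signs so that $d_j(y)\ge0$, and put $\nu_j=Dd_j(y)$. If $d_1(y)>d_2(y)$, then $\nu_1=-2\varepsilon y$, which is impossible when $4\varepsilon w<1$. By symmetry, $d_1(y)=d_2(y)=:d>0$. Moreover $\nu_1\ne\nu_2$, since $x_j=y-d\nu_j$ and the two preimages are distinct.

Thus $y$ is a local minimum of $\max(d_1,d_2)+\varepsilon|\cdot|^2$. Hence there is $\theta\in[0,1]$ with
\[
\theta\nu_1+(1-\theta)\nu_2=-2\varepsilon y .
\]
The function $\Phi=\theta d_1+(1-\theta)d_2+\varepsilon|\cdot|^2$ is critical at $y$, and its restriction to the hypersurface $\{d_1=d_2\}$ has a local minimum there. Therefore $D^2\Phi$ has nonnegative trace on $e^\perp$, where $e=(\nu_1-\nu_2)/|\nu_1-\nu_2|$.

Take the principal curvatures at $x_j$ with respect to $\nu_j$. The Hessian $D^2d_j$ annihilates $\nu_j$ and has eigenvalues $\kappa_i/(1+d\kappa_i)\le\kappa_i$ on $\nu_j^\perp$. So its trace is at most
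\[
\sum_i\kappa_i=\ip{x_j}{\nu_j}=\ip y{\nu_j}-d ,
\]
and its operator norm is at most $C=K/(1-Kw')$. The component of $e$ orthogonal to $\nu_j$ has squared length
\[
\tfrac14|\nu_1+\nu_2|^2\le|\theta\nu_1+(1-\theta)\nu_2|^2=4\varepsilon^2|y|^2 .
\]
Taking the trace of $D^2\Phi$ on $e^\perp$, we obtain
\[
0\le-2\varepsilon|y|^2-d+4C\varepsilon^2|y|^2+2n\varepsilon .
\]
For $4C\varepsilon\le1$ this gives $|y|^2\le2n$ and $d\le2n\varepsilon$. Let $\varepsilon\to0$. Since $\Sigma$ is properly embedded, along a subsequence both preimages converge to the same point $(x,0)$. This contradicts the local injectivity of $E$.
\end{proof}

In the coordinates of Lemma \ref{collar} we have $d\gamma=J\,dt\,d\mu$, where, because $\ip XN=\sum\kappa_i$,
\[
J(x,t)=e^{-t^2/2}\prod_i(1+t\kappa_i)e^{-t\kappa_i}.
\]
From now on we put
\[
z=K|t|\in[0,1),\qquad G(z)=\frac{1+z^2/3}{1-z^2}.
\]

\begin{lem}\label{jacobian}
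For $0\le t<w$ and every $i$,
\begin{align}
\frac1{J(x,\pm t)}&\le G(z),\label{J1}\\
\sum_\pm\frac1{J(x,\pm t)}&\le(2-z^2)\,G(z),\label{J2}\\
\sum_\pm\frac{(1\pm t\kappa_i)^2}{J(x,\pm t)}&\le\frac{21}{10}\,G(z).\label{J3}
\end{align}
\end{lem}

\begin{proof}
Since $K^2\ge9/5$ and $e^{5/18}<4/3$, convexity gives $e^{t^2/2}\le e^{5z^2/18}\le1+z^2/3$. It remains to estimate
\[
j_\pm=\prod_l(1\pm a_l)e^{\mp a_l},\qquad a_l=t\kappa_l,\qquad\sum_la_l^2\le z^2 .
\]
For $|a|<1$ we have $1-a^2\le(1+a)e^{-a}\le1$. Hence $1-z^2\le j_\pm\le1$, which proves \eqref{J1}.

Next, $j_+j_-=\prod(1-a_l^2)\ge1-z^2$ and $(j_+^{-1}-1)(j_-^{-1}-1)\ge0$. So $j_+^{-1}+j_-^{-1}\le1+(1-z^2)^{-1}$, which proves \eqref{J2}.

For \eqref{J3}, put $a=a_i$. The factors of $j_\pm$ with $l\neq i$ have product at least $1-z^2+a^2\ge(1-z^2)/(1-a^2)$. Hence
\[
\sum_\pm\frac{(1\pm a)^2}{j_\pm}\le\frac{2(1-a^2)(\cosh a+a\sinh a)}{1-z^2}.
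\]
In the series $\cosh a+a\sinh a=1+\frac32a^2+\frac5{24}a^4+\cdots$, the coefficients decrease from the second one on. Therefore
\[
(1-a^2)(\cosh a+a\sinh a)\le1+\tfrac12a^2-\tfrac{31}{24}a^4\le1+\tfrac3{62}<\tfrac{21}{20}.\qedhere
\]
\end{proof}

By \eqref{J1}, $J$ is bounded below on $|t|\le w/2$. The fundamental theorem of calculus along normal segments then gives the trace inequality
\begin{equation}\label{trace}
\int_\Sigma\phi^2\,d\mu\le C\int_{\R^{n+1}}(\phi^2+|D\phi|^2)\,d\gamma .
\end{equation}

\section{Proof of Theorem \ref{spectral}}\label{sec3}

Let $q$ be a smooth bounded function on $\Sigma$, and let $f\in H^1(\mu)$ solve
\begin{equation}\label{eqf}
\cL f+qf=0 .
\end{equation}
Then $f$ is smooth and $\int|\nabla f|^2d\mu=\int qf^2d\mu$. We write $u=2q-1$.

By \eqref{trace}, and since $\frac12$ is not an eigenvalue of $-\bar\cL$, there is a unique $v\in H^1(\gamma)$ with
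\begin{equation}\label{eqv}
\int_{\R^{n+1}}\Big(\ip{Dv}{D\phi}-\frac12v\phi\Big)d\gamma=\int_\Sigma f\phi\,d\mu\qquad\text{for all }\phi\in H^1(\gamma).
\end{equation}
This is a transmission problem with smooth data. Tangential difference quotients in the collar, together with the equation, show that $v$ is continuous and smooth up to $\Sigma$ from each side. On $\R^{n+1}\setminus\Sigma$, put $F=Dv$ and $W=D^2v$. Let $F_\pm$ be the boundary values of $F$ from $\Omega_\pm$. Then
\begin{equation}\label{jump}
\bar\cL v=-\tfrac12v\quad\text{off }\Sigma,\qquad F_--F_+=fN\quad\text{on }\Sigma .
\end{equation}

\begin{lem}\label{reilly}
We have $W\in L^2(\gamma)$ and
\begin{equation}\label{R}
\mathcal E:=\int_{\R^{n+1}\setminus\Sigma}\Big(|W|^2+\frac14v^2\Big)d\gamma=\int_\Sigma ufv\,d\mu .
\end{equation}
\end{lem}

\begin{proof}
Differentiating the first equation in \eqref{jump} gives $\bar\cL F=\frac12F$. Hence
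\[
\tfrac12\bar\cL|F|^2=|W|^2+\tfrac12|F|^2,\qquad\tfrac12\bar\cL v^2=|F|^2-\tfrac12v^2 .
\]
So the vector field $Y=WF-\frac12vF$ has $\gamma$-divergence $|W|^2+\frac14v^2$.

On either side of $\Sigma$, write $v_N=\ip FN$. By \eqref{restrict}, $W(N,N)=-\cL v-\frac12v$. Also $W(N,\nabla v)=\ip{\nabla v_N}{\nabla v}-\ip{A\nabla v}{\nabla v}$. Thus
\[
\ip YN=-v_N(\cL v+v)+\ip{\nabla v_N}{\nabla v}-\ip{A\nabla v}{\nabla v}.
\]
The last term is the same on both sides, so
\[
\ip{Y_--Y_+}N=-f(\cL v+v)+\ip{\nabla f}{\nabla v}.
\]

Let $\eta(y)=\eta_0(|y|/R)$, where $\eta_0$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Apply the divergence theorem to $\eta^2Y$ on both domains, and integrate by parts on $\Sigma$ using \eqref{eqf}. This gives
\begin{align*}
\int\eta^2\Big(|W|^2+\frac14v^2\Big)d\gamma={}&\int_\Sigma\eta^2ufv\,d\mu-\int2\eta\ip Y{D\eta}\,d\gamma\\
&-\int_\Sigma v\big(3\ip{\nabla\eta^2}{\nabla f}+f\cL\eta^2\big)d\mu .
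\end{align*}
The second integrand on the right is bounded by $CR^{-1}(\eta^2|W|^2+|F|^2+v^2)$. By \eqref{restrict}, $\cL\eta^2$ is bounded independently of $R\geq1$, and so is $\nabla\eta^2$. Both vanish for $|X|<R$. Since $v|_\Sigma\in L^2(\mu)$ by \eqref{trace}, the last integral tends to zero as $R\to\infty$. Absorbing the term $CR^{-1}\eta^2|W|^2$ and letting $R\to\infty$ proves the lemma.
\end{proof}

We next derive two identities on the collar. They use the polynomials
\[
p(z)=\tfrac12(1-z)^2(2+z),\qquad r(z)=2p-zp'=\tfrac12(1-z)(4+z+z^2),
\]
and the function $P(z)=\int_z^1p$. Note that
\[
p(0)=1,\qquad p'=-\tfrac32(1-z^2),\qquad P(0)=\tfrac38,\qquad0\le P\le p .
\]
At the point $x+tN(x)$, we take the components of $W$ in the frame $e_1,\dots,e_n,N$ at $x$. We write $f_i=e_i(f)$ and $s=\operatorname{sgn}t$. The symbol $\iint$ denotes integration over $\Sigma\times(-w,w)$ with respect to $dt\,d\mu$.

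\begin{lem}\label{identities}
With $b_i=\kappa_i/K$, we have
\begin{align}
\frac1{2K}\int_\Sigma(q+S)f^2d\mu=\iint\Big[&\frac{sp'}2f\sum_i(1+t\kappa_i)\kappa_iW_{ii}+\frac12\sum_i(sp'-rb_i)f_iW_{iN}\notag\\
&+\frac p{2K}(q+S)fW_{NN}\Big],\label{I1}\\
\mathcal E-\frac3{16K}\int_\Sigma uf^2d\mu=\iint\Big[&-\frac{Kp'}2ufv-\frac P{2K}ufW_{NN}\Big].\label{I2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{basic} and \eqref{eqf}, the $\R^{n+1}$-valued function
\[
\Upsilon=-\cL(fN)=(q+S)fN-2A\nabla f
\]
is in $L^2(\mu)$. Put $F_t(x)=F(x+tN(x))$ and $I(t)=\int_\Sigma\ip{F_t}\Upsilon d\mu$. We have $\partial_tF_t=WN$ and $e_i(F_t)=(1+t\kappa_i)We_i$. By Lemma \ref{reilly} and \eqref{J1}, $F_t\in H^1(\mu)$ for almost every $t$, and $I$ is locally absolutely continuous on $(-w,0]$ and on $[0,w)$. Integration by parts on $\Sigma$ and differentiation in $t$ give, for almost every $t$,
\begin{align*}
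I(t)&=\int_\Sigma\sum_i(1+t\kappa_i)(f\kappa_iW_{ii}+f_iW_{iN})\,d\mu,\\
I'(t)&=\int_\Sigma\Big((q+S)fW_{NN}-2\sum_i\kappa_if_iW_{iN}\Big)d\mu .
\end{align*}
By \eqref{jump}, $I(0^-)-I(0^+)=\int(q+S)f^2d\mu$. By \eqref{J1} and the Cauchy--Schwarz inequality, $I$ grows at most logarithmically as $z\to1$, so $pI\to0$ there. Now integrate
\[
\frac1{2K}\frac d{dt}(pI)=\frac{sp'}2I+\frac p{2K}I'
\]
over $(-w,0)$ and $(0,w)$. Since $sp'(1+t\kappa_i)-2pb_i=sp'-rb_i$, this gives \eqref{I1}.

For \eqref{I2}, fix $x$ and put $V(t)=v(x+tN(x))$. Then $V''=W_{NN}$ for $t\ne0$, and $V'(0^-)-V'(0^+)=f$. Taylor's formula gives, for $0<\tau<w$,
\[
V(\tau)+V(-\tau)=2V(0)-\tau f+\int_{-\tau}^\tau(\tau-|t|)W_{NN}\,dt .
\]
Multiply by $-\frac K2p'(K\tau)$ and integrate over $0<\tau<w$. The result is
\[
\int_{-w}^w-\frac{Kp'}2V\,dt=V(0)-\frac{P(0)}{2K}f+\int_{-w}^w\frac P{2K}W_{NN}\,dt .
\]
Multiply this by $uf$, integrate over $\Sigma$ and use \eqref{R}.

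All the double integrals converge absolutely. This follows from the Cauchy--Schwarz inequality, \eqref{J1}, and the fact that $p$, $p'$, $r$ and $P$ vanish at $z=1$.
\end{proof}

We will need four numerical bounds:
\begin{equation}\label{numbers}
\begin{aligned}
\int_0^1p'^2G\,dz&=\frac85,&\qquad\int_0^1(2-z^2)p'^2G\,dz&=\frac{20}7,\\
\int_0^1r^2G\,dz&<\frac{12}5,&\qquad\int_0^1(2-z^2)p^2G\,dz&<\frac{64}{125}.
\end{aligned}
\end{equation}
The first two are integrals of polynomials, since $p'^2G=\frac94(1-z^2)(1+z^2/3)$. For the third, use
\[
\frac{(4+z+z^2)^2}{1+z}=\frac{16}{1+z}+8z+z^2+z^3\le16+2z^2 .
\]
The integral is then at most $\frac14\int_0^1(1-z)(16+2z^2)(1+z^2/3)\,dz=\frac{259}{120}$. For the fourth, use
\[
\frac{(2+z)^2}{1+z}\le4+z^2,\qquad(4+z^2)(1+z^2/3)(2-z^2)\le8+\tfrac23z^2 .
\]
The integral is then at most $\frac14\int_0^1(1-z)^3(8+\frac23z^2)\,dz=\frac{181}{360}$.

\begin{lem}\label{nokernel}
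Let $0\le\theta\le1$ and $q=\frac12+\frac{3\theta}{10}\frac S{K^2}$. Then every solution $f\in H^1(\mu)$ of \eqref{eqf} vanishes identically.
\end{lem}

\begin{proof}
Put $\sigma=S/K^2$ and $\varepsilon=1/K^2$. Then
\begin{equation}\label{range}
0\le\sigma\le1,\qquad0<\varepsilon\le\tfrac59,\qquad0\le u\le\tfrac35\sigma,\qquad q=\tfrac12(1+u)\le\tfrac45 .
\end{equation}
Add \eqref{I1} and \eqref{I2}, and move $\mathcal E$ to the right. By Lemma \ref{collar},
\[
\mathcal E\ge\iint J\Big(\sum_iW_{ii}^2+2\sum_iW_{iN}^2+W_{NN}^2+\frac14v^2\Big).
\]
Apply the inequality $\alpha\xi-\beta\xi^2\le\alpha^2/(4\beta)$ to each of $\xi=W_{ii},W_{iN},W_{NN},v$. This gives
\begin{equation}\label{key}
K\int_\Sigma\Big(\frac\sigma2+\frac{\varepsilon q}2-\frac{3\varepsilon u}{16}\Big)f^2d\mu\le\int_\Sigma(T_1+T_2+T_3+T_4)\,d\mu,
\end{equation}
where
\begin{align*}
T_1&=\frac{f^2}{16}\int_{-w}^w\frac{p'^2}J\sum_i(1+t\kappa_i)^2\kappa_i^2\,dt,&
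T_2&=\frac1{32}\int_{-w}^w\frac1J\sum_i(sp'-rb_i)^2f_i^2\,dt,\\
T_3&=\frac{K^2f^2}{16}\int_{-w}^w\frac{\big(p(\sigma+\varepsilon q)-\varepsilon uP\big)^2}J\,dt,&
T_4&=\frac{K^2u^2f^2}4\int_{-w}^w\frac{p'^2}J\,dt .
\end{align*}

In each integral we add the values at $t$ and $-t$, substitute $dt=dz/K$, and use \eqref{numbers}. By \eqref{J3},
\[
T_1\le\frac{Sf^2}{16K}\cdot\frac{21}{10}\cdot\frac85=\frac{21}{100}K\sigma f^2 .
\]
By \eqref{J1} and $\sum_{s=\pm1}(sp'-rb_i)^2\le2(p'^2+r^2)$,
\[
T_2\le\frac{|\nabla f|^2}{16K}\Big(\frac85+\frac{12}5\Big)=\frac14K\varepsilon|\nabla f|^2 .
\]
By \eqref{J2} and $0\le\varepsilon uP\le p\sigma$,
\[
T_3\le\frac4{125}K(\sigma+\varepsilon q)^2f^2,\qquad T_4\le\frac57Ku^2f^2 .
\]
Since $\int|\nabla f|^2d\mu=\int qf^2d\mu$, inequality \eqref{key} now yields $\int_\Sigma\Gamma f^2d\mu\le0$, where
\[
\Gamma=\frac{29}{100}\sigma+\varepsilon\Big(\frac q4-\frac{3u}{16}\Big)-\frac4{125}(\sigma+\varepsilon q)^2-\frac57u^2 .
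\]
By \eqref{range},
\[
\frac q4-\frac{3u}{16}=\frac18-\frac u{16}\ge\frac7{80},\qquad\frac57u^2\le\frac9{35}\sigma,
\]
and $(\sigma+\varepsilon q)^2\le\sigma+\varepsilon\big(\frac85+\frac{16}{45}\big)\le\sigma+2\varepsilon$. Therefore
\[
\Gamma\ge\Big(\frac{29}{100}-\frac4{125}-\frac9{35}\Big)\sigma+\Big(\frac7{80}-\frac8{125}\Big)\varepsilon=\frac3{3500}\,\sigma+\frac{47}{2000}\,\varepsilon>0 .
\]
Hence $f\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
For $0\le\theta\le1$, let $\Lambda_0(\theta)\le\Lambda_1(\theta)\le\cdots$ be the eigenvalues of
\[
-\cL-\frac12-\frac{3\theta}{10}\frac S{K^2}.
\]
They are continuous in $\theta$ by the min-max principle. By Lemma \ref{nokernel}, none of them is ever zero. Testing with a constant gives $\Lambda_0(\theta)<0$. It therefore suffices to show that $\Lambda_1(0)>0$.

This is the estimate of \cite{DX13,BT}, and in our setting it also follows from Lemma \ref{reilly}. Since $\Sigma$ is connected, the eigenvalue $0$ of $-\cL$ is simple. Let $\cL f=-\lambda f$ with $\lambda>0$ and $f\not\equiv0$. Then $\int f\,d\mu=0$, so \eqref{eqv} with $\phi=1$ gives $\int v\,d\gamma=0$. Also $v\not\equiv0$. By \eqref{eqv} with $\phi=v$ and the Gaussian Poincar\'e inequality,
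\[
\int_\Sigma fv\,d\mu=\int\Big(|Dv|^2-\frac12v^2\Big)d\gamma\ge\frac12\int v^2d\gamma>0 .
\]
Now \eqref{R} gives $2\lambda-1>0$. Thus $\Lambda_1(0)>0$, and hence $\Lambda_1(1)>0$.

The last assertion of the theorem follows from the min-max principle.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

\begin{proof}
Apply Theorem \ref{spectral} with $K^2=9/5$. It shows that the quadratic form
\[
Q(\phi)=\int_\Sigma\Big(|\nabla\phi|^2-\Big(\frac12+\frac S6\Big)\phi^2\Big)d\mu
\]
cannot be nonpositive on a two-dimensional subspace of $H^1(\mu)$. The hypothesis $S\le9/5$ is equivalent to
\begin{equation}\label{compare}
S-1\le\frac12+\frac S6 .
\end{equation}

As in \cite{LZ}, we test with the positive and negative parts $H_\pm$ of the mean curvature. Since $|H|\le|X|$ and $|\nabla H|\le K|X|$, these functions belong to $H^1(\mu)$. Multiplying $\cL H=(1-S)H$ by $H_\pm$ and integrating gives
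\[
\int_\Sigma|\nabla H_\pm|^2d\mu=\int_\Sigma(S-1)H_\pm^2\,d\mu .
\]
So $Q(H_\pm)\le0$ by \eqref{compare}. Moreover $H_+H_-=0$ and $\ip{\nabla H_+}{\nabla H_-}=0$ almost everywhere. If $H$ changed sign, then $Q$ would be nonpositive on the two-dimensional span of $H_+$ and $H_-$, which is impossible.

Hence $H\ge0$ for one choice of $N$. By the theorem of Huisken and Colding--Minicozzi \cite[Theorem 0.17]{CM}, a complete embedded self-shrinker without boundary that has polynomial volume growth and $H\ge0$ is $S^k(\sqrt k)\times\R^{n-k}$ for some $0\le k\le n$, up to a rotation. This proves the theorem.
\end{proof}

\end{document}
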